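\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,cite}
\usepackage{tikz}

\newcommand{\pch}{\chi_{\rho}}
\newcommand{\diam}{{\rm diam}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf Subcubic graphs with unbounded packing chromatic number: treewidth four and the exact growth threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bre\v{s}ar and Ferme [Discrete Math.~341 (2018) 2337--2342] constructed subcubic graphs with diameter at most $2k+6$ and packing chromatic number at least $2k+9$. We give explicit subcubic $1$-planar graphs of treewidth at most $4$ with diameter at most $2k+1$ and packing chromatic number at least $2^{k-3}+2k+4$. For bounded treewidth this is optimal up to a constant factor. We also determine exactly how slowly graphs with unbounded packing chromatic number can grow. Let $f$ be non-decreasing. If $\sum 1/f(r)$ converges, then suitable subdivisions of our graphs have at most $f(r)$ vertices in each ball of large radius $r$, and still need a number of colors linear in their order. If the series diverges, then every class with this growth has bounded packing chromatic number.
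\end{abstract}

\noindent {\bf Key words:} packing coloring, subcubic graphs, diameter, growth, treewidth.

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C15, 05C12, 05C70

\bigskip

For vertices $u$ and $v$ of a graph $G$ we write $d(u,v)$ for their distance and $B(v,r)$ for the {\em ball} $\{u : d(u,v)\le r\}$. The largest distance in $G$ is denoted by $\diam(G)$. A set of vertices whose pairwise distances exceed $i$ is an {\em $i$-packing}. A {\em packing coloring} assigns positive integers to the vertices so that, for every $i$, the vertices of color $i$ form an $i$-packing. Its restriction to a subgraph is again a packing coloring. The {\em packing chromatic number} $\pch(G)$ is the least $k$ for which the colors $1,\ldots,k$ suffice. A graph is {\em subcubic} if its degrees are at most $3$, and {\em $1$-planar} if it can be drawn in the plane with at most one crossing on each edge. Throughout, $f$ is a non-decreasing function from the positive integers to the positive reals. A class of finite graphs has {\em growth at most $f$} if there is an $r_0$ such that $|B(v,r)|\le f(r)$ for all $r\ge r_0$ and all vertices $v$ of all graphs in the class.

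Packing colorings originate in the work of Goddard et al.~\cite{goddard} and owe their name to~\cite{bkr}; see the survey~\cite{survey}. Sloper~\cite{sloper} proved that $\pch(T)\le 7$ for every subcubic tree $T$, whereas no bound holds for trees of maximum degree $4$. Balogh, Kostochka and Liu~\cite{bkl} used random cubic graphs of large girth to show that $\pch$ is unbounded on subcubic graphs. Bre\v{s}ar and Ferme~\cite{bf} then found explicit subcubic graphs $G_k$, of order $40\cdot 2^k-5$, with $\diam(G_k)\le 2k+6$ and $\pch(G_k)\ge 2k+9$. Both families grow exponentially. Among infinite graphs of quadratic growth, the triangular lattice~\cite{fr} and $P_2\,\square\,\mathbb{Z}^2$~\cite{fkl} need infinitely many colors, but their degrees are $6$ and $5$. On the other hand, finitely many colors suffice for $G\,\square\,\mathbb{Z}$ whenever $G$ is finite~\cite{fkl}, and $\pch$ is bounded on several classes of subcubic outerplanar graphs~\cite{bgt,ght}.

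We strengthen the theorem of Bre\v{s}ar and Ferme in two steps. First, we construct subcubic graphs $F_k$ with $\diam(F_k)\le 2k+1$ and $\pch(F_k)\ge 2^{k-3}+2k+4$, which are $1$-planar and have treewidth at most $4$ (Theorem~\ref{th:family}). Second, we show that neither small diameter nor exponential growth is needed. A class of subcubic graphs with growth at most $f$ and unbounded packing chromatic number exists if and only if $\sum 1/f(r)<\infty$, and subdivisions of the graphs $F_k$ provide such a class for every such $f$ (Theorem~\ref{th:main}). We also prove that bounded treewidth cannot be replaced by bounded pathwidth. The question of~\cite{bf} on subcubic planar graphs is settled here only for large girth.

The overall plan of the construction is taken from~\cite{bf}: copies of a fixed graph are joined by several parallel binary trees, so that each doubling of the graph adds only $2$ to the bound on its diameter. We use three trees instead of five, and we count the vertices that receive large colors rather than the colors themselves.

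Let $F_1$ consist of a hexagon $x_0x_1\ldots x_5$ and three {\em roots} $y_0,y_1,y_2$, where $y_t$ is adjacent to $x_t$ and $x_{t+3}$. This is the Petersen graph with one vertex deleted. The vertices $x_t$, $x_{t+3}$ and $y_t$ have {\em type} $t$. For $k\ge 2$, take two disjoint copies of $F_{k-1}$, called the {\em halves} of $F_k$. For each $t\in\{0,1,2\}$ add a vertex $p_t$ of type $t$ and join it to the root of type $t$ in each half. The resulting graph is $F_k$, and $p_0,p_1,p_2$ are its roots; see Fig.~\ref{fig:F2}. The vertices of the hexagons have {\em level} $0$, and the roots of the copies of $F_j$ have level $j$. Thus the vertices of each type induce a perfect binary tree of depth $k$ in $F_k$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \s in {0,7}{
 \draw (\s,0)--(\s+5,0);
 \draw (\s,0) .. controls (\s+0.3,-1.4) and (\s+4.7,-1.4) .. (\s+5,0);
 \foreach \t in {0,1,2}{
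  \draw (\s+\t,0)--(\s+\t+1.5,1.5)--(\s+\t+3,0);
  \draw (\s+\t+1.5,1.5)--(\t+5,3.6);}
 \foreach \i in {0,...,5}{\draw[fill=white] (\s+\i,0) circle(3pt);}
 \foreach \t in {0,1,2}{\draw[fill=white] (\s+\t+1.5,1.5) circle(3pt);}
}
\foreach \t in {0,1,2}{
 \draw[fill=white] (\t+5,3.6) circle(3pt);
 \draw (\t+5,3.7) node[above]{$p_{\t}$};
 \draw (\t+1.5,1.5) node[left]{$y_{\t}$};}
\foreach \i in {1,...,4}{\draw (\i,-0.05) node[below]{$x_{\i}$};}
\draw (0,0) node[left]{$x_0$};
\draw (5,0) node[right]{$x_5$};
\end{tikzpicture}
\end{center}
\caption{The graph $F_2$; each of its halves is a copy of $F_1$}
\label{fig:F2}
\end{figure}

\begin{lemma}
\label{lem:structure}
The graph $F_k$ is subcubic and $1$-planar, has $6\cdot 2^k-3$ vertices, and has treewidth at most $4$.
\end{lemma}

\begin{proof}
By induction, the order is as stated, the roots have degree $2$, and all other vertices have degree $3$.

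We construct a tree-decomposition of width $4$ in which some bag contains all three roots. For $F_1$ take the path of bags
\begin{gather*}
\{x_0,x_1,x_5,y_0\},\quad \{x_1,x_2,x_5,y_0,y_1\},\quad \{x_2,x_5,y_0,y_1,y_2\},\\
\{x_2,x_4,x_5,y_0,y_1\},\quad \{x_2,x_3,x_4,y_0\}.
\end{gather*}
For $k\ge 2$ start with the bag $\{p_0,p_1,p_2\}$. For each half, with roots $z_0,z_1,z_2$, join this bag to a bag of the half containing its roots, through the bags $\{p_0,p_1,p_2,z_0\}$, $\{p_1,p_2,z_0,z_1\}$ and $\{p_2,z_0,z_1,z_2\}$.

Let $F_k^+$ be obtained from $F_k$ by adding a vertex $w$ adjacent to the three roots. We show that $F_k^+$ has a $1$-planar drawing on the sphere in which no edge at $w$ is crossed. The Petersen graph $F_1^+$ has a drawing with two crossings. They involve four distinct edges, since the graph remains non-planar after the deletion of any edge. Some vertex is incident with none of these edges, and by vertex-transitivity we may take it to be $w$.

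For $k\ge 2$, draw $K_{3,3}$ with parts $\{p_0,p_1,p_2\}$ and $\{w,w',w''\}$ so that the only crossing is between an edge at $w'$ and an edge at $w''$. Cut a small disc around the added vertex out of the drawing of $F_{k-1}^+$, and insert the rest in place of a small disc around $w'$. After a reflection, if necessary, the three edge ends match. Doing the same at $w''$ gives the required drawing.
\end{proof}

\begin{lemma}
\label{lem:dist}
Let $u$ and $v$ be vertices of $F_k$ of levels $a$ and $b$, where $a\ge b$. Then $d(u,v)\le 2k+1-(a-b)$. If $u$ and $v$ have the same type, then $d(u,v)\le 2k-a-b$.
\end{lemma}

\begin{proof}
The second bound is given by the walk through the root of the common type. For the first, descend from $v$ to level $0$ in $b$ steps. Each vertex of a hexagon has neighbors of both other types on that hexagon, so at most one more step leads to a vertex of level $0$ and of the same type as $u$. From there we reach $u$ through the root of its tree in $2k-a$ steps.
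\end{proof}

The next four lemmas concern packing colorings of $F_1$, $F_2$ and $F_3$. We call a vertex {\em small} if its color is $1$ or $2$.

\begin{lemma}
\label{lem:F1}
Every packing coloring of $F_1$ has the following properties.
\begin{enumerate}
\item[(a)] At most six vertices are small, and if six are, then all roots have color $2$.
\item[(b)] If exactly five vertices are small, then either at least two roots have color $2$, or two roots have color $1$ and color $2$ appears on the third root or on a neighbor of one of those two roots.
\end{enumerate}
\end{lemma}

\begin{proof}
An independent set with $0$, $1$, $2$ or $3$ roots contains at most $3$, $2$, $2$ or $0$ vertices of the hexagon, respectively. Hence color $1$ is used at most three times, unless it is used exactly on two roots and the two neighbors of the third root. Moreover, two vertices are at distance more than $2$ only if both are roots.

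If color $2$ is used at least twice, then it is used only on roots. Color $1$ is then used at most three times, and both claims follow. Otherwise at most five vertices are small, and equality requires four vertices of color $1$ and one of color $2$. This gives the second alternative in (b).
\end{proof}

We shall refer to three properties that a packing coloring of $F_2$ may have.
\begin{enumerate}
\item[(A)] All roots of $F_2$ have color $1$, and all roots of one of its halves have color $2$.
\item[(B)] Some root of $F_2$ has color $3$, and each type contains a vertex of positive level and color $3$.
\item[(C)] All roots of $F_2$ have color $4$.
\end{enumerate}
No two of them can hold simultaneously.

\begin{lemma}
\label{lem:small}
A packing coloring of $F_2$ has at most $13$ small vertices, and at most $12$ unless {\rm (A)} holds.
\end{lemma}

\begin{proof}
Assume that at least $13$ vertices are small. Let the halves $H'$ and $H''$ have roots $y'_t$ and $y''_t$, and let them contain $s'$ and $s''$ small vertices, where $s'\ge s''$. Then $s'+s''\ge 10$, and Lemma~\ref{lem:F1} leaves two cases.

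\textbf{Case 1.} $s'=6$.

All $y'_t$ have color $2$, so no $p_t$ and no $y''_t$ has color $2$. In particular, $s''\le 5$. If $s''=5$, then two of the $y''_t$ have color $1$ by Lemma~\ref{lem:F1}(b). The two corresponding $p_t$ are not small, which leaves at most $6+5+1=12$ small vertices. Hence $s''=4$ and all $p_t$ have color $1$. Thus (A) holds and exactly $13$ vertices are small.

\textbf{Case 2.} $s'=s''=5$.

Now all $p_t$ are small. Let $H'$ have $i'$ roots of color $2$ and $j'$ small roots, and define $i''$ and $j''$ in the same way for $H''$. If $y'_t$ has color $1$, then $p_t$ has color $2$, so no neighbor of $y'_t$ in $H'$ has color $2$. By Lemma~\ref{lem:F1}(b), either $j'\ge i'\ge 2$, or $i'=1$ and $j'=3$. Therefore $i'+j'\ge 4$, and likewise $i''+j''\ge 4$.

If $y'_t$ has color $2$, then $p_t$ has color $1$ and $y''_t$ is not small. Therefore $i'+j''\le 3$, and likewise $i''+j'\le 3$. The four inequalities are incompatible.
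\end{proof}

\begin{lemma}
\label{lem:F2}
In every packing coloring of $F_2$, at least four vertices have color greater than $4$. If there are exactly four, then each of the colors $3$ and $4$ is used at least twice, and one of {\rm (A)}, {\rm (B)}, {\rm (C)} holds.
\end{lemma}

\begin{proof}
Each half has diameter $3$, so it contains each of the colors $3$ and $4$ at most once. By Lemma~\ref{lem:dist}, a root of $F_2$ is within distance $3$ of all vertices of level $0$ and within distance $4$ of all vertices of level $1$.

If color $4$ is used more than twice, then it appears on a root of $F_2$, and hence only on roots. It is then used exactly three times and (C) holds. If color $3$ is used more than twice, then it appears on a root of $F_2$, and hence not on level $0$. Vertices of positive level and equal type are within distance $2$ of each other, so color $3$ is then used exactly three times and (B) holds.

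By Lemma~\ref{lem:small}, the numbers of small vertices, vertices of color $3$ and vertices of color $4$ are therefore at most $(13,2,2)$ under (A), at most $(12,3,2)$ under (B), at most $(12,2,3)$ under (C), and at most $(12,2,2)$ otherwise. Since $F_2$ has $21$ vertices, the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:F3}
In every packing coloring of $F_3$, at least five vertices have color greater than $6$.
\end{lemma}

\begin{proof}
Assume that there are at most four. The halves $X$ and $Y$ of $F_3$ have diameter at most $5$, so each contains at most one vertex of color $5$ and at most one of color $6$. By Lemma~\ref{lem:F2}, each contains at least two vertices of color greater than $6$. Consequently, the equality case of Lemma~\ref{lem:F2} holds in both halves, both halves contain the colors $5$ and $6$, and the roots of $F_3$ have colors at most $6$. All distance bounds below come from Lemma~\ref{lem:dist} with $k=3$.

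A root of $X$ is within distance $4$ of all vertices of its type. Since $Y$ contains color $4$, the half $X$ does not satisfy (C), and by symmetry neither does $Y$. A root of $X$ is within distance $3$ of all vertices of its type that have positive level, so $X$ and $Y$ do not both satisfy (B). We may thus assume that $X$ satisfies (A).

Let $u$ be a vertex of color $3$ in $X$, and let $q$ be the root of $F_3$ of the same type as $u$. Then $d(q,u)\le 3$. By (A), the vertex $q$ has a neighbor of color $1$ and is at distance $2$ from a vertex of color $2$. Color $4$ is used twice in $X$ and not on its roots, so it occurs in both halves of $X$. In the half whose roots have color $2$ it occurs on level $0$, within distance $4$ of $q$. Finally, the vertices of colors $5$ and $6$ in $X$ have level at most $1$, so they are within distance $5$ of $q$. None of the colors $1,\ldots,6$ is available for $q$, a contradiction.
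\end{proof}

We now pass to arbitrary $k$, and allow subdivisions at the same time. Let $\ell=(\ell_1,\ell_2,\ldots)$ be a sequence of positive integers with $\ell_1=\ell_2=\ell_3=1$. The graph $F_k^\ell$ is obtained from $F_k$ by replacing, for each $j$, every edge between levels $j-1$ and $j$ with a path of length $\ell_j$. Being a subdivision of $F_k$, it is subcubic and $1$-planar and has treewidth at most $4$. Put
\[
h_k=\sum_{j=1}^k\ell_j \qquad\text{and}\qquad \sigma_k=\sum_{j=1}^k\frac{\ell_j-1}{2^j},
\]
with $h_0=0$. Since $F_k$ has $6\cdot 2^{k-j}$ edges between levels $j-1$ and $j$,
\begin{equation}
\label{eq:order}
|V(F_k^\ell)|=6\cdot 2^k(1+\sigma_k)-3 .
\end{equation}

\begin{lemma}
\label{lem:count}
If $k\ge 3$ and $\sigma_k\le 1/64$, then
\[
\pch(F_k^\ell)\ge 2^{k-3}(1-32\sigma_k)+2h_k+4 .
\]
In particular, $\pch(F_k^\ell)\ge 2^{k-4}\ge |V(F_k^\ell)|/98$.
\end{lemma}

\begin{proof}
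Fix a packing coloring, and let $U$ be the set of vertices of the $2^{k-3}$ disjoint copies of $F_3$ in $F_k^\ell$. By Lemma~\ref{lem:F3}, at least $5\cdot 2^{k-3}$ vertices of $U$ have color greater than $6=2h_3$.

Suppose that two vertices of $U$, of levels $a\ge b$, lie in the same copy of $F_j^\ell$, where $3\le j\le k$. The walk from the proof of Lemma~\ref{lem:dist} shows that their distance is at most $h_b+1+2h_j-h_a\le 2h_j+1$. Hence a color greater than $2h_j$ is used on at most $2^{k-j}$ vertices of $U$.

For $4\le j\le k$ there are $2\ell_j$ colors $i$ with $2h_{j-1}<i\le 2h_j$. The colors $7,\ldots,2h_k$ are therefore used on at most
\[
\sum_{j=4}^k 2\ell_j\cdot 2^{k-j+1}=2^{k-1}-4+2^{k+2}\sigma_k
\]
vertices of $U$. At least $2^{k-3}(1-32\sigma_k)+4$ vertices of $U$ remain. Their colors exceed $2h_k$ and so are pairwise distinct, which proves the first bound. The last assertion follows from~\eqref{eq:order}, as $16\cdot 6\cdot\frac{65}{64}<98$.
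\end{proof}

\begin{lemma}
\label{lem:balls}
Let $\sigma_k\le 1/64$, $r\ge 1$ and $j\ge 3$. If $\ell_i>2r$ for all $i>j$, then every ball of radius $r$ in $F_k^\ell$ has at most $7\cdot 2^j+6r$ vertices.
\end{lemma}

\begin{proof}
For $j\ge k$ this follows from~\eqref{eq:order}, so let $j<k$. Call a path {\em long} if it replaces an edge between levels $i-1$ and $i$ for some $i>j$. Deleting the interior vertices of all long paths leaves components that are single vertices or copies of $F_j^\ell$. Each has at most $7\cdot 2^j$ vertices and is incident with at most three long paths.

Distinct components are at distance more than $2r$ in $F_k^\ell$, so a ball of radius $r$ meets at most one of them. If it meets none, it has at most $2r+1$ vertices. Otherwise it consists of vertices of one component and at most $2r$ interior vertices of each incident long path.
\end{proof}

The last lemma goes in the opposite direction. It extends the fact that a path can be colored with $k,\ldots,3k+2$ for every $k$~\cite{goddard} to all sets of sufficiently slow growth, at the price of a longer interval of colors.

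\begin{lemma}
\label{lem:thin}
Suppose that $\sum_r 1/f(r)=\infty$, and let $K$ be a positive integer. There is an integer $K'=K'(f,K)$ with the following property. If $S$ is a set of vertices of a finite graph $G$, and $|S\cap B(v,r)|\le f(r)$ for all $v\in V(G)$ and $r\ge K$, then $S$ can be colored with $K+1,\ldots,K'$ so that the vertices of each color $i$ form an $i$-packing in $G$.
\end{lemma}

\begin{proof}
In this proof $R$ ranges over the powers of two. Put $m_R=\lceil 2f(6R)/R\rceil$. Since $\sum_{6R\le r<12R}1/f(r)\le 6R/f(6R)$, the series $\sum_R R/f(6R)$ diverges. So does $\sum_R 1/m_R$, because $1/m_R\ge\min\{1,R/(4f(6R))\}$. The terms with $R<K$ or $m_R>R/2$ have a finite sum. Hence there is a finite set $\mathcal R$ of powers of two such that
\begin{equation}
\label{eq:scales}
R\ge \max\{K,2m_R\}\ \text{ for all } R\in\mathcal R, \qquad\text{and}\qquad \sum_{R\in\mathcal R}\frac1{m_R}\ge 1 .
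\end{equation}
We show that $K'=2\max\mathcal R$ has the required property.

For each $R\in\mathcal R$ choose a maximal family $\mathcal C_R$ of pairwise disjoint $m_R$-element subsets of $S$, each contained in some ball of radius $2R$. Let $L_R$ be the set of vertices of $S$ not covered by $\mathcal C_R$. By maximality, each ball $B(v,2R)$ contains fewer than $m_R\le R/2$ vertices of $L_R$. A member of $\mathcal C_R$ that meets $B(v,2R)$ lies inside $B(v,6R)$, so there are at most $f(6R)/m_R\le R/2$ such members.

Let $S_0=S\setminus\bigcup_{R\in\mathcal R}L_R$. Every set $W\subseteq S_0$ meets at least $|W|/m_R$ members of $\mathcal C_R$, for each $R\in\mathcal R$. By~\eqref{eq:scales} and Hall's theorem, we can assign to each $v\in S_0$ a pair $(R,C)$ with $v\in C\in\mathcal C_R$, so that distinct vertices receive distinct pairs. Call $R$ the {\em scale} of $v$. As the scale of a vertex $v\in S\setminus S_0$ choose any $R$ with $v\in L_R$.

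Each member of $\mathcal C_R$ contains at most one vertex of scale $R$. Thus every ball of radius $2R$ contains fewer than $R$ vertices of scale $R$. These vertices can therefore be colored greedily with $R+1,\ldots,2R$ so that any two at distance at most $2R$ get different colors. Distinct scales use disjoint intervals of colors, all contained in $\{K+1,\ldots,K'\}$.
\end{proof}

We are ready for the two main theorems.

\begin{theorem}
\label{th:family}
For every $k\ge 3$, the graph $F_k$ is a subcubic $1$-planar graph of order $6\cdot 2^k-3$ and treewidth at most $4$, with
\[
\diam(F_k)\le 2k+1 \qquad\text{and}\qquad \pch(F_k)\ge 2^{k-3}+2k+4 .
\]
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:structure} and~\ref{lem:dist} with Lemma~\ref{lem:count} for $\ell=(1,1,\ldots)$, where $h_k=k$ and $\sigma_k=0$.
\end{proof}

For bounded treewidth, the dependence on the diameter is optimal up to a constant factor, by a separator argument from the degree--diameter problem (see~\cite{pw}). Let $G$ be a subcubic graph of order $n$, treewidth $t$ and diameter $D$. By~\cite{rs}, its vertices can be partitioned into sets $S$, $V_1$, $V_2$ with $|S|\le t+1$, $|V_1|,|V_2|\le 2n/3$ and no edge between $V_1$ and $V_2$. One of $V_1,V_2$ lies entirely within distance $D/2$ of $S$, so $n/3\le 3(t+1)2^{D/2}$. Hence $\pch(G)\le 9(t+1)2^{D/2}$, while $\pch(F_k)\ge 2^{(\diam(F_k)-7)/2}$.

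\begin{theorem}
\label{th:main}
Let $f$ be a non-decreasing function from the positive integers to the positive reals.
\begin{enumerate}
\item[(i)] If $\sum_r 1/f(r)<\infty$, then there is a sequence $\ell$ for which the infinite family $\{F_k^\ell : k\ge 3\}$ has growth at most $f$, and each of its members $G$ is a connected subcubic $1$-planar graph of treewidth at most $4$ with $\pch(G)\ge |V(G)|/98$.
\item[(ii)] If $\sum_r 1/f(r)=\infty$, then $\pch$ is bounded on every class of graphs with growth at most $f$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Lemma~\ref{lem:thin} with $S=V(G)$ and $K=r_0$.

For (i), note that $f(r)/r\to\infty$, because $r/(2f(r))\le\sum_{r/2\le s\le r}1/f(s)$. Let $a_j$ be the number of positive integers $r$ with $f(r)<14\cdot 2^j$. Then
\[
\sum_{j\ge 1}\frac{a_j}{2^j}=\sum_{r\ge 1}\ \sum_{\substack{j\ge 1\\ 2^j>f(r)/14}}2^{-j}\le\sum_{r\ge 1}\frac{28}{f(r)}<\infty .
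\]
Choose $m\ge 3$ with $\sum_{j>m}a_j2^{-j}\le 1/128$. Put $\ell_j=1$ for $j\le m$ and $\ell_j=2a_j+1$ for $j>m$. Then $\sigma_k\le 1/64$ for all $k$, and Lemma~\ref{lem:count} gives the bound on $\pch$.

Choose $r_0$ so that $f(r)\ge\max\{14\cdot 2^m,12r\}$ for all $r\ge r_0$. Given $r\ge r_0$, let $j$ be the largest integer with $14\cdot 2^j\le f(r)$; thus $j\ge m$. For $i>j$ we have $f(r)<14\cdot 2^i$, so $a_i\ge r$ and $\ell_i>2r$. By Lemma~\ref{lem:balls}, for every $k$, each ball of radius $r$ in $F_k^\ell$ has at most $7\cdot 2^j+6r\le f(r)$ vertices.
\end{proof}

For example, for every $\varepsilon>0$ there is a class of subcubic graphs with growth at most $r\log^{1+\varepsilon}(r+1)$ on which $\pch$ is unbounded, but there is none with growth $O(r\log r)$. For linear growth, the two sides of the argument also match quantitatively.

\begin{corollary}
Let $M(C)$ be the maximum of $\pch$ over all finite subcubic graphs in which $|B(v,r)|\le Cr$ for all vertices $v$ and all $r\ge 1$. Then $M(C)=2^{\Theta(C)}$ as $C\to\infty$.
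\end{corollary}

\begin{proof}
We may assume that $C\ge 2700$ is an integer. For $f(r)=Cr$ and $K=1$ we have $m_R=12C$ in the proof of Lemma~\ref{lem:thin}. The $12C$ smallest powers of two that are at least $24C$ satisfy~\eqref{eq:scales}, so $M(C)\le 48C\cdot 2^{12C}$.

For the lower bound let $k=\lfloor C/900\rfloor$ and $\ell_i=\lceil 2^i/(64k)\rceil$, so that $\sigma_k\le 1/64$. Given $r$, apply Lemma~\ref{lem:balls} with the largest $j$ such that $2^j\le 128kr$. It shows that balls of radius $r$ in $F_k^\ell$ have at most $896kr+6r\le Cr$ vertices. By Lemma~\ref{lem:count}, $M(C)\ge 2^{k-4}$.
\end{proof}

Lemma~\ref{lem:thin} also shows that no family as in Theorem~\ref{th:family} can have bounded pathwidth. The idea of reserving large colors for a shortest path was used for outerplanar graphs by Gastineau, Holub and Togni~\cite{ght}.

\begin{theorem}
For all $p$ and $\Delta$, the packing chromatic number is bounded on graphs with pathwidth at most $p$ and maximum degree at most $\Delta$.
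\end{theorem}

\begin{proof}
Fix $\Delta\ge 2$ and use induction on $p$. For $p=0$ one color suffices. Let $K$ be a bound for pathwidth $p-1$, and let $G$ have a path-decomposition of width at most $p$ with non-empty bags. We may assume that $G$ is connected. Let $Q$ be a shortest path from a vertex of the first bag to a vertex of the last bag. It meets every bag, so $G-V(Q)$ has pathwidth at most $p-1$ and has a packing coloring with $1,\ldots,K$.

Let $S$ be the set of vertices within distance $K$ of $Q$, and keep this coloring outside $S$. It is valid in $G$, because a path of length at most $K$ that starts outside $S$ avoids $Q$. Since $Q$ is a shortest path, each ball $B(v,r+K)$ contains at most $2(r+K)+1$ of its vertices. Balls of radius $K$ have at most $\Delta^{K+1}$ vertices, so $|S\cap B(v,r)|\le 5\Delta^{K+1}r$ for all $r\ge K$. By Lemma~\ref{lem:thin}, the set $S$ can be colored with $K+1,\ldots,K'$, where $K'$ depends only on $K$ and $\Delta$.
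\end{proof}

Our graphs are $1$-planar but not planar, and we were unable to decide whether $\pch$ is bounded on subcubic planar graphs. For large girth, boundedness can be deduced from Sloper's theorem.

\begin{proposition}
If $G$ is a subcubic planar graph of girth at least $356$, then $\pch(G)\le 29$.
\end{proposition}

\begin{proof}
We first show, by induction on the order, that $G$ has a $35$-packing $W$ such that $G-W$ is a forest. A vertex of degree at most $1$ can be deleted without affecting cycles or the other distances, so assume that there is none. Then $G$ has a cycle with at most five vertices of degree $3$. Indeed, either a component of $G$ is a cycle, or suppressing the vertices of degree $2$ gives a cubic planar multigraph, which has a cycle of length at most $5$ by Euler's formula. Since $356-5>5\cdot 70$, there is a path $P$ in $G$ consisting of $71$ vertices of degree $2$.

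Take a suitable set for $G-V(P)$ and add to it the middle vertex of $P$. This vertex lies on every cycle that meets $P$, and is at distance at least $36$ from all vertices outside $P$. A path that meets $P$ and has both ends outside $P$ has length at least $72$. So the resulting set $W$ is as required.

By~\cite{sloper}, the forest $G-W$ has a packing coloring with $1,\ldots,7$. For each $w\in W$, color the at most $22$ vertices of $B(w,3)$ anew with distinct colors from $\{8,\ldots,29\}$. Vertices of different balls are at distance at least $30$. A path through $W$ between two vertices that kept their colors has length at least $8$. Hence we obtain a packing coloring of $G$.
\end{proof}

By Sloper's theorem and Theorem~\ref{th:family}, the least treewidth at which $\pch$ is unbounded on subcubic graphs is $2$, $3$ or $4$. The value $2$ would settle the planar question. Replacing the hexagon of $F_1$ by the triangles $x_0x_1x_2$ and $x_3x_4x_5$ yields graphs of treewidth at most $3$ for which Lemma~\ref{lem:dist} still holds, but we do not know whether their packing chromatic numbers are bounded.

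\begin{question}
Do subcubic graphs of treewidth at most $3$ have bounded packing chromatic number?
\end{question}

\end{document}
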